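\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\F{\mathscr F}
\def\A{\mathscr A}
\def\til{\widetilde}
\def\u{{\mathrm{univ}}}
\def\core{\operatorname{core}}

\begin{document}

\title{Promoting essential laminations by visual measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari proved that a co-orientable taut foliation of a closed, orientable, algebraically atoroidal $3$-manifold admits a pair of transverse very full genuine laminations, unless it is the weak stable foliation of an Anosov flow. We give a short proof, in which the laminations are level sets of averaged visual measures. The proof also shows that the Anosov exception is unnecessary.
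\end{abstract}

\maketitle

\section{Introduction}

A foliation fills up its manifold. A genuine lamination leaves holes, and much can be learned from them: Gabai and Kazez \cite{GK1,GK2} used the holes to show that a closed atoroidal $3$-manifold with such a lamination has word-hyperbolic fundamental group and finite mapping class group. One would therefore like to exchange the first structure for the second. The model is a surface bundle with pseudo-Anosov monodromy. There the stable and unstable laminations suspend to laminations transverse to the fibers, and the holes are ideal polygon bundles over the circle.

\subsection{From foliations to laminations}

Following a program of Thurston, Calegari carried out this exchange for taut foliations in three steps. He treated $\R$-covered foliations in \cite{C00} (as did Fenley \cite{Fen}, independently), foliations with one-sided branching in \cite{C03}, and foliations with two-sided branching in \cite{C06}. The last paper obtains the general theorem by quoting the first two. We quote them in the same way, and replace the argument of \cite{C06}, which is also the subject of \cite[Chapter 8]{Cbook}.

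That argument starts with a lamination of the universal circle and pushes it into every leaf. The result is a branched lamination, which is split open by hand. Its interstitial annuli are then straightened by a sequence of isotopies. If the lamination fails to be genuine, an analysis of holonomy produces an Anosov flow.

Three observations take the place of these steps.
\begin{enumerate}
\item A geodesic in $\H^2$ is the set of points from which an arc at infinity has visual measure $1/2$. Nested arcs give weakly ordered functions, and a small averaging makes the order strict. The level sets are then disjoint, so the splitting is given by a formula.
\item The Poincar\'e--Hopf formula shows that the boundary leaves are planes and annuli. This determines the complementary regions.
\item If the lamination is not genuine, its leaves define a second family of nested arcs. The same construction, applied to this family, gives a genuine lamination.
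\end{enumerate}

\subsection{Statement of results}

We call a $3$-manifold \emph{algebraically atoroidal} if its fundamental group does not contain $\Z\oplus\Z$. The theorem to be proved is the following.

\begin{thmA}[Calegari \cite{C06}]
Suppose $M$ is a closed, orientable, algebraically atoroidal $3$-manifold with a co-orientable taut foliation $\F$. Then $\F$ is the weak stable foliation of an Anosov flow and has two-sided branching, or there is a pair $\Lambda^\pm$ of very full genuine laminations transverse to $\F$.
\end{thmA}

We show that the second alternative always holds. For foliations with two-sided branching this is a consequence of the next theorem.

\begin{thmB}
Let $M$ and $\F$ be as above. If $\F$ branches in the positive direction, there is a very full genuine lamination $\Lambda^+$ transverse to $\F$. Each leaf of $\til\Lambda^+$ meets each leaf of $\til\F$ in at most one line, which is uniformly close to a geodesic, and its foliation by these lines does not branch in the positive direction. If $\F$ branches in the negative direction, there is a lamination $\Lambda^-$ with the corresponding properties.
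\end{thmB}

As in \cite{C06}, nothing is asserted about the position of $\Lambda^+$ relative to $\Lambda^-$.

In \S\ref{background} we state the results we quote. For Theorem B the only substantial ones, beyond classical foliation theory, are Candel's theorem and the existence of a universal circle. No result of \cite{C06} is used. The three observations above are carried out in \S\ref{angle}, \S\ref{regions} and \S\ref{constructing} respectively.

\subsection{Earlier work}

Several ideas are taken from \cite{C06}. The arcs of \S\ref{first} and the three cases used to compare them come from \S5.2 there. So does the strategy, from \S5.4, of controlling complementary regions through the one-sided branching of the leaves. Lemma~\ref{fan} below is his Lemma 5.5.5, with essentially his proof.

Locating points by balancing visual measure is familiar from Douady and Earle \cite{DE}. The arcs of \S\ref{second} resemble the shadows of leaves in the orbit space of a flow, which are studied in \cite{LMT,BT,Br}. We have not seen the three observations used for this theorem before.

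\subsection{Notation}

Throughout, $M$ and $\F$ are as in Theorem A. We fix an orientation of $M$ and a co-orientation of $\F$, and put $\Gamma=\pi_1(M)$. A tilde denotes the lift to the universal cover. The letters $\lambda,\mu$ always denote leaves of $\til\F$, and $L$ is the space of these leaves.

\section{Taut foliations and laminations}\label{background}

\subsection{Half-spaces}

By theorems of Novikov, Rosenberg and Palmeira (see \cite[Chapter 4]{Cbook}), $\til M$ is homeomorphic to $\R^3$, the leaves of $\til\F$ are properly embedded planes, and no transversal meets one of them twice. Thus $\Gamma$ is torsion-free and $L$ is a simply connected, possibly non-Hausdorff, $1$-manifold.

Write $\lambda<\mu$ if a positive transversal runs from $\lambda$ to $\mu$. The foliation \emph{branches in the positive direction} if two incomparable leaves have a common lower bound. Negative branching is defined symmetrically. The foliation is \emph{$\R$-covered}, or has \emph{one-sided} or \emph{two-sided} branching, according as it branches in zero, one or two directions.

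Let $H(\lambda)\subset\til M$ be the closed half-space on the positive side of $\lambda$. Two such half-spaces are nested, or cover $\til M$, or are disjoint. In the last case we call the two leaves \emph{opposite}. So for any $\lambda$ and $\mu$,
\begin{equation}\label{trichotomy}
\lambda\subset H(\mu),\quad\text{or $\lambda$ is opposite to $\mu$,}\quad\text{or } H(\mu)\subset H(\lambda).
\end{equation}

\begin{lem}\label{opposite}
\begin{enumerate}
\item If $\lambda,\mu$ are opposite, no leaf in $H(\lambda)$ is comparable with a leaf in $H(\mu)$.
\item Incomparable leaves with a common lower bound are opposite.
\item If $\F$ branches in the positive direction, there are opposite leaves $\mu_1,\mu_2$ and a path $\lambda_t$, $t\in[0,1)$, in $L$ which converges to both as $t\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
A positive transversal cannot leave a half-space, which gives (1). In (2), if one leaf were on the positive side of the other, the transversal reaching it from the lower bound would cross the other leaf. For (3), take transversals from a common lower bound to two incomparable leaves. The leaves met by both form a half-open initial segment $\lambda_t$ of each. Let $\mu_1,\mu_2$ be the endpoints of this segment on the two transversals. They are incomparable, so (2) applies.
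\end{proof}

\subsection{The universal circle}

After an isotopy we may assume that the leaves of $\F$ are smooth and vary continuously in the smooth topology \cite{C01}. Since $M$ is algebraically atoroidal, Candel's theorem \cite{Can} gives a continuously varying hyperbolic metric on the leaves; see \cite[Chapter 7]{Cbook}. Each $\lambda$ is then an oriented hyperbolic plane, with ideal circle $\partial\lambda$.

For an open transversal $\tau$, the leafwise exponential map identifies the union of the leaves meeting $\tau$ with $\H^2\times\tau$, isometrically on each leaf. We call this a \emph{product chart}. Continuity of geodesics and ideal points as the leaf varies always refers to these charts.

A map of circles is \emph{monotone} if it is continuous, has degree one and has connected point preimages. Its \emph{gaps} are the maximal open arcs on which it is constant, and its \emph{core} is the complement of the gaps.

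\begin{thm}[Thurston, Calegari--Dunfield {\cite[Theorem 6.2]{CD}}; see also {\cite[Chapter 7]{Cbook}}]\label{circle}
There is an action of $\Gamma$ on a circle $S^1_\u$, and a $\Gamma$-equivariant family of monotone maps $\phi_\lambda:S^1_\u\to\partial\lambda$, such that $\phi_\lambda(s)$ is continuous in $(\lambda,s)$. If $\lambda$ and $\mu$ are incomparable, then $\core(\phi_\lambda)$ lies in the closure of one gap of $\phi_\mu$.
\end{thm}

\subsection{Genuine laminations}

A lamination $\Lambda$ is \emph{transverse} to $\F$ if each of its points has local coordinates $(s,d,z)$ in which the plaques of $\F$ are level sets of $z$ and those of $\Lambda$ are level sets of $d$.

A \emph{complementary region} is the path-metric completion of a component of $M\setminus\Lambda$. Every such region is the union of a compact $3$-manifold and an $I$-bundle, glued along finitely many vertical annuli \cite{GO,GK1}.

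A lamination is \emph{essential} \cite{GO} if no leaf is a sphere or a torus bounding a solid torus, and each complementary region is irreducible, with incompressible and end-incompressible boundary. An essential lamination is \emph{genuine} if some region is not an $I$-bundle. It is \emph{very full} if every region is a bundle over $S^1$ whose fiber is a finite-sided ideal polygon. We will use the following immediate consequence of the definitions:
\begin{itemize}
\item[($*$)] If the leaves of $\til\Lambda$ are planes, $\Lambda\ne M$, and every complementary region is an ideal polygon bundle over $S^1$ with at least three sides, then $\Lambda$ is a very full genuine lamination.
\end{itemize}

The next theorem is used only in the deduction of Theorem A from Theorem B.

\begin{thm}[Calegari {\cite[Theorem 5.3.13]{C00}, \cite[Theorem 4.1.1]{C03}}]\label{earlier}
If $\F$ is $\R$-covered or has one-sided branching, there is a pair of very full genuine laminations transverse to $\F$.
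\end{thm}

\section{Angle functions}\label{angle}

\subsection{Systems}

Visual measures are normalized to have total mass $1$. We allow an arc of a circle to be empty, a point, or the whole circle.

\begin{defn}
An \emph{angle function} is a continuous map $f:\til M\to[0,1]$ such that for every $\lambda$ there is an arc $A_f(\lambda)\subset\partial\lambda$ whose visual measure at each $x\in\lambda$ is $f(x)$. We say $f$ is \emph{visible} on $\lambda$ if it is not constant there.
\end{defn}

If $f$ is not visible on $\lambda$, it equals $0$ or $1$ there. If it is visible, the endpoints of $A_f(\lambda)$ span a geodesic $\gamma_f(\lambda)$, and on $\lambda$ we have
$$f=\theta(d),\qquad \theta(d)=\tfrac2\pi\arctan e^d,$$
where $d$ is signed distance from $\gamma_f(\lambda)$. Note that $\theta(0)=1/2$ and $\theta'>0$. The set $V(f)\subset L$ of leaves on which $f$ is visible is open.

Give the angle functions the topology of locally uniform convergence. The possible restrictions to a leaf form a compact subset of $C^1_{\mathrm{loc}}(\H^2)$. Hence a limit of angle functions is an angle function. For the same reason, in a product chart $f|_\lambda$ depends continuously on $(f,\lambda)$ in $C^1_{\mathrm{loc}}$, and $\gamma_f(\lambda)$ depends continuously on $(f,\lambda)$ where it is defined.

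\begin{defn}
Angle functions $f,f'$ are \emph{nested} if one of $f,1-f$ is everywhere less than or equal to one of $f',1-f'$. A \emph{system} is a compact $\Gamma$-invariant set $\A$ of pairwise nested angle functions, closed under $f\mapsto1-f$, such that some member is nonconstant and no member is visible on two opposite leaves.
\end{defn}

Say that $f$ is \emph{based at $\mu$} if $H(\mu)\subset H(\lambda)$ for every $\lambda\in V(f)$. Such a function cannot be visible on two opposite leaves.

\begin{lem}\label{generate}
Suppose a $\Gamma$-invariant family of angle functions is equicontinuous and pairwise nested, that each member is based at some leaf, and that some member is nonconstant. Adjoining the functions $1-f$ and taking the closure gives a system.
\end{lem}
\begin{proof}
The closure is compact by the Arzel\`a--Ascoli theorem. Being nested is a closed condition, and being visible on two given leaves is an open condition.
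\end{proof}

\subsection{Walls}

\begin{construct}\label{average}
Choose a probability measure $m$ of full support on $\til M$. Choose a smooth, compactly supported $\rho\ge0$ with $\sum_{g\in\Gamma}\rho(g^{-1}x)=1$. For an angle function $f$ and a small $\epsilon>0$, define
$$\bar f(x)=\sum_{g\in\Gamma}\rho(g^{-1}x)\int_{\til M}f(gy)\,dm(y),\qquad f^*=(1-\epsilon)f+\epsilon\bar f.$$
The operation $f\mapsto f^*$ is continuous and $\Gamma$-equivariant, and $(1-f)^*=1-f^*$. Since $m$ has full support,
\begin{equation}\label{strict}
f\le f'\text{ and }f\ne f'\quad\Longrightarrow\quad f^*<f'^*\text{ at every point.}
\end{equation}
\end{construct}

The leafwise gradient of $\bar f$ is bounded by a constant $c$ which depends only on $\rho$. By a \emph{perturbation} of $f$ we mean a function $w=(1-\epsilon)f+\epsilon b$, where $b:\til M\to[0,1]$ is smooth with leafwise gradient at most $c$. Thus $f^*$ is a perturbation of $f$.

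\begin{lem}\label{graphs}
If $\epsilon$ is small enough, the following hold.
\begin{enumerate}
\item Let $w$ be a perturbation of $f$. The set $\{w=1/2\}$ meets $\lambda$ exactly when $\lambda\in V(f)$. The intersection is then a single line, which is a graph over $\gamma_f(\lambda)$ at distance less than $1/10$ from it.
\item Let $x_0\in\lambda_0$ be within $1/10$ of $\gamma_{f_0}(\lambda_0)$. There is a box around $x_0$, with coordinates $(s,d,z)$ and leaves $z=\mathrm{const}$, such that for every $f$ near $f_0$ and every perturbation $w$ of $f$, the set $\{w=1/2\}$ meets the box in a continuous graph $d=h(s,z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\epsilon$ so that $\epsilon<\theta(1/10)-1/2$ and $\epsilon c<(1-\epsilon)\min_{[-1,1]}\theta'$.

Since $|w-f|\le\epsilon$, the level set misses the leaves on which $f$ is $0$ or $1$. On any other leaf, use Fermi coordinates $(s,d)$ about $\gamma_f(\lambda)$. Then $w<1/2$ for $d\le-1/10$, and $w>1/2$ for $d\ge1/10$, while $\partial w/\partial d>0$ for $|d|\le1$. This proves (1).

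For (2), take Fermi coordinates about $\gamma_{f_0}(\lambda_0)$ with $s(x_0)=0$. Extend them over a product chart in which $\lambda_0$ is $z=0$. For $(f,z)$ near $(f_0,0)$, the function $f$ is $C^1$-close to $\theta(d)$ on the square $|s|,|d|\le1$. So on this square $w$ is strictly increasing in $d$, and passes from below $1/2$ to above $1/2$.
\end{proof}

Fix such an $\epsilon$. A \emph{wall} of $w$ is the part of $\{w=1/2\}$ lying over one component $J$ of $V(f)$. By the lemma, it is a properly embedded surface and a line bundle over $J$. A connected open subset of $L$ is simply connected, so every wall is a properly embedded plane. In particular it separates $\til M$.

To recognize laminations we use an elementary fact. \emph{A closed subset of a box which is a union of disjoint continuous graphs $d=h(s,z)$ becomes a union of level sets of $d$ after a change of the $d$ coordinate.} Indeed, the graphs are linearly ordered. Since their union is closed, the limit of a monotone sequence of them is again one of them, and the convergence is uniform by Dini's theorem. So we may label each graph by $h(0,0)$ and interpolate linearly between graphs.

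\begin{thm}\label{split}
Let $\A$ be a system. The walls of the functions $f^*$, for $f\in\A$, are the leaves of a nonempty $\Gamma$-invariant lamination transverse to $\til\F$.
\end{thm}
\begin{proof}
Write $W_f=\{f^*=1/2\}$, so that $W_f=W_{1-f}$. If $f'\notin\{f,1-f\}$, then $W_f$ and $W_{f'}$ are disjoint, by nestedness and \eqref{strict}. The union of the $W_f$ is invariant, and it is closed because $\A$ is compact. It is nonempty because a nonconstant angle function is visible somewhere.

Let $x_0\in W_{f_0}$. Take a box and a compact neighborhood $N$ of $f_0$ in $\A$ as in Lemma~\ref{graphs}(2). The sets $W_f$ with $f\in N$ meet the box in disjoint graphs with closed union. It remains to see that no other $W_f$ comes near $x_0$. If $x_i\in W_{f_i}$ and $x_i\to x_0$, then any limit $f$ of the $f_i$ satisfies $x_0\in W_f$, so $f$ is $f_0$ or $1-f_0$. Hence $f_i$ or $1-f_i$ lies in $N$ for large $i$.
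\end{proof}

\begin{defn}
A \emph{wall lamination} is a lamination $\Lambda$ of $M$ whose lift is a nonempty sublamination of one given by Theorem~\ref{split}. Each line of $\til\Lambda\cap\lambda$ follows a geodesic $\gamma_f(\lambda)$, and we let $\Lambda(\lambda)$ be the union of these geodesics. We say $\Lambda$ is \emph{foliating} if $\Lambda(\lambda)=\lambda$ for every $\lambda$.
\end{defn}

By nestedness, distinct geodesics of $\Lambda(\lambda)$ are disjoint. Also, a limit of geodesics of $\Lambda(\lambda_i)$, where $\lambda_i\to\lambda$, is a geodesic of $\Lambda(\lambda)$. This follows from the compactness of $\A$, the closedness of $\til\Lambda$ and the distance bound in Lemma~\ref{graphs}(1). In particular $\Lambda(\lambda)$ is a geodesic lamination. If $\Lambda$ is foliating, its geodesics vary continuously throughout $\til M$.

\section{Complementary regions}\label{regions}

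In this section $\Lambda$ is a wall lamination. We show that it can be enlarged to a very full genuine lamination unless it is foliating.

\subsection{Planes and annuli}

\begin{lem}\label{cyclic}
Let $P$ be a leaf of $\til\Lambda$. The group $G$ of deck transformations preserving $P$ and its orientation is trivial or infinite cyclic.
\end{lem}
\begin{proof}
The plane $P$ is foliated by the lines $P\cap\lambda$, with leaf space $J\subset L$. No two leaves in $J$ are opposite. By Lemma~\ref{opposite}(2), any two with a common lower bound are comparable. Hence having a common upper bound in $J$ is an equivalence relation on $J$. Its classes are open, so there is only one.

Let $g\in G$ be nontrivial. Pick $\lambda\in J$, and pick $\mu\in J$ above both $\lambda$ and $g^{-1}\lambda$. Then $\mu$ and $g\mu$ are both above $\lambda$, so they are equal or comparable. If they are equal, $g$ preserves the line $P\cap\mu$. Otherwise, join a point $x\in P\cap\mu$ to $gx$ by a transversal in $P$. The translates of this arc form a $g$-invariant transverse line.

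In both cases the foliated annulus $P/\langle g\rangle$ contains an essential simple closed curve which is a leaf or a transversal. So if either end of the annulus is filled in by a point, that point is a singularity of index $1$.

Suppose $G$ is not cyclic. The orientable surface $P/G$ is not a torus, so it contains a $\pi_1$-injective pair of pants. The corresponding cover is a foliated sphere with three punctures. A neighborhood of each puncture lifts homeomorphically to an end of some $P/\langle g\rangle$, so each puncture has index $1$. But the indices sum to $2$ by the Poincar\'e--Hopf formula, which holds for topological foliations (see \cite{HH}).
\end{proof}

\begin{lem}\label{polygon}
Let $U$ be a component of $\til M\setminus\til\Lambda$. Its stabilizer is cyclic, and it has a finite number $n$ of boundary walls. If $n\ne2$, the corresponding complementary region $C$ is an ideal $n$-gon bundle over $S^1$.
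\end{lem}
\begin{proof}
Walls separate $\til M$ and cross each small box at most once. Hence $\overline U$ is a $3$-manifold bounded by a locally finite family of walls, and $C$ is its quotient by the stabilizer of $U$. Since $\til M\cong\R^3$ and walls are properly embedded planes, $\overline U$ is simply connected and irreducible. So $C$ is irreducible and $\pi_1(C)$ is the stabilizer of $U$. By Lemma~\ref{cyclic}, each component of $\partial C$ is a plane or a $\pi_1$-injective open annulus.

Write $C$ as the union of a compact manifold $K$ and an $I$-bundle. Then $\partial C$ has finitely many components, so it has finitely many ends, all annular. After enlarging $K$, we may therefore assume that each component of the $I$-bundle is $S^1\times[0,\infty)\times I$. Now $K$ is an irreducible deformation retract of $C$, and it meets each component of $\partial C$ in a disk or an annulus. These pieces are joined along vertical annuli, so $\partial K$ consists of spheres and tori.

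If there is a sphere, then $K$ is a ball and $C=\R^2\times I$, so $n=2$. Otherwise $\partial K$ contains a torus. It is compressible because $\Gamma$ contains no $\Z\oplus\Z$, so $K$ is a solid torus. The vertical annuli are essential in $M$, so they are not meridional. Thus $K$ fibers over $S^1$ by meridian disks, each crossing the vertical annuli in the same positive number of essential arcs. Extending the disks over the $I$-bundle gives an ideal polygon bundle. The sides of a fiber correspond to the boundary walls of $U$.
\end{proof}

\subsection{Filling thin regions}

\begin{lem}\label{thin}
If $n\le2$ in Lemma~\ref{polygon}, then $n=2$. Moreover, the two boundary walls lie over the same set $J\subset L$, and they are walls of $f^*$ and $f'^*$ where $f=f'$ on every leaf in $J$. The region $U$ is the union of the strips between them in these leaves.
\end{lem}
\begin{proof}
We first show that $\til\Lambda$ meets every leafwise disk of sufficiently large radius. If not, compactness of $M$ and transversality give a leaf $\lambda$ disjoint from $\til\Lambda$. The union of the leaves of $\F$ which miss $\Lambda$ is closed, again by transversality. So the image of $\lambda$ lies in a compact subset of one component of $M\setminus\Lambda$. Cover this subset by finitely many foliation boxes in that component.

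The component has cyclic fundamental group, so a disk of radius $r$ in $\lambda$ meets only $O(r)$ lifts of these boxes. It meets each lift in at most one plaque. Its area is therefore $O(r)$, which is false in $\H^2$.

Now let $\lambda$ be a leaf meeting $U$. A component of $U\cap\lambda$ is bounded by at most two lines, each close to a geodesic, and it does not contain arbitrarily large disks. So there are exactly two lines and they follow the same geodesic. Thus $n=2$, and any leaf meeting one boundary wall meets the other, with $\gamma_f(\lambda)=\gamma_{f'}(\lambda)$. Since $J$ is connected, $f'$ equals $f$ throughout $J$ or $1-f$ throughout $J$. In the second case replace $f'$ by $1-f'$.
\end{proof}

\begin{thm}\label{promote}
A wall lamination which is not foliating is contained in a very full genuine lamination transverse to $\F$. The leaves of the larger lamination lift to walls of perturbations of members of the same system.
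\end{thm}
\begin{proof}
For each $U$ as in Lemma~\ref{thin} and each $t\in(0,1)$, adjoin to $\til\Lambda$ the wall over $J$ of the perturbation
$$w_t=(1-\epsilon)f+\epsilon\bigl((1-t)\bar f+t\bar f'\bigr).$$
Over $J$ we have $w_t=(1-t)f^*+tf'^*$, and $U$ is the set where $f^*-1/2$ and $f'^*-1/2$ have opposite signs. So the new walls partition $U$. The partition is unchanged if we swap $f$ and $f'$, or replace them by $1-f$ and $1-f'$. Hence the construction is $\Gamma$-equivariant.

The enlarged set is closed, because its complement is a union of components of $\til M\setminus\til\Lambda$. The new walls in a region come from the same function $f$ as either of its boundary walls. So Lemma~\ref{graphs}(2) applies to old and new walls in the same boxes, and shows that locally the enlarged set is a union of disjoint graphs. It is therefore a lamination transverse to $\til\F$.

By hypothesis $\Lambda(\lambda)\neq\lambda$ for some $\lambda$. A component of $\lambda\setminus\Lambda(\lambda)$ contains the interior of an ideal triangle. The center of this triangle is at distance at least $\frac12\log3>1/10$ from $\Lambda(\lambda)$, so it lies on no wall, old or new. Thus some complementary region remains. By Lemmas~\ref{polygon} and~\ref{thin}, every remaining region is an ideal polygon bundle with at least three sides. Now apply ($*$).
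\end{proof}

\section{Constructing invariant laminations}\label{constructing}

From now on $\F$ branches in the positive direction. It remains to find a wall lamination which is not foliating.

\subsection{A system from the universal circle}\label{first}

For an arc $I\subset S^1_\u$ and a point $x\in\lambda$, let $f_I(x)$ be the visual measure of $\phi_\lambda(I)$ at $x$. For fixed $x$, the assignment $I\mapsto f_I(x)$ defines a probability measure without atoms, whose support is $\core(\phi_\lambda)$. The map sending $s\in S^1_\u$ to the direction from $x$ to $\phi_\lambda(s)$ varies continuously with $x$ in the uniform topology. So the $f_I$ form an equicontinuous family of angle functions.

Let $K(\mu)\subset S^1_\u$ be the closure of the union of the sets $\core(\phi_\lambda)$ with $\lambda\subset H(\mu)$.

\begin{lem}\label{unlinked}
If $\mu,\mu'$ are opposite, then $K(\mu')$ lies in the closure of one component of $S^1_\u\setminus K(\mu)$.
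\end{lem}
\begin{proof}
Regard $S^1_\u$ as the boundary of a round disk. Let $D(\lambda)$ be the interior of the convex hull of the infinite set $\core(\phi_\lambda)$. An open arc $I$ meets this core exactly when $f_I>0$ on $\lambda$, which is an open condition on $\lambda$. Hence $D(\lambda')$ meets $D(\lambda)$ for all $\lambda'$ near $\lambda$. It follows that
$$E(\mu)=\bigcup_{\lambda\subset H(\mu)}D(\lambda)$$
is connected and open. By Lemma~\ref{opposite}(1) and Theorem~\ref{circle}, it is disjoint from $E(\mu')$.

Any two points in cores of leaves of $H(\mu)$ are joined by a path with interior in $E(\mu)$, and likewise for $\mu'$. So no pair of points of $K(\mu)$ links a pair of points of $K(\mu')$. In particular these infinite sets share at most three points, and $K(\mu')$ meets some component $I$ of $S^1_\u\setminus K(\mu)$. A point of $K(\mu')$ outside $\overline I$ would give a linked pair.
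\end{proof}

\begin{lem}\label{firstsystem}
The functions $f_I$, where $\mu\in L$ and $I$ is a component of $S^1_\u\setminus K(\mu)$, satisfy the hypotheses of Lemma~\ref{generate}.
\end{lem}
\begin{proof}
The family is invariant and equicontinuous. The function $f_I$ vanishes on $H(\mu)$. By Lemma~\ref{unlinked}, it is $0$ or $1$ on each leaf opposite to $\mu$. So it is based at $\mu$, by \eqref{trichotomy}. If $\mu,\mu'$ are opposite and $K(\mu')\subset\overline I$, then $f_I$ is $0$ on $\mu$ and $1$ on $\mu'$, so it is nonconstant.

To check nestedness, let $I$ and $I'$ be associated to arbitrary leaves $\mu$ and $\mu'$.
\begin{enumerate}
\item If $H(\mu)\subset H(\mu')$, then $K(\mu)\subset K(\mu')$. So $I'$ is contained in $I$ or disjoint from it, giving $f_{I'}\le f_I$ or $f_{I'}\le1-f_I$.
\item If $H(\mu)\cup H(\mu')=\til M$, then one of the two functions vanishes at each point, so $f_{I'}\le1-f_I$.
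\item If $\mu,\mu'$ are opposite, the endpoints of $I$ and $I'$ are unlinked, by Lemma~\ref{unlinked}. So, up to endpoints, $I$ or its complement is contained in $I'$ or its complement.\qedhere
\end{enumerate}
\end{proof}

\subsection{Geodesic fans}

\begin{lem}\label{fan}
Let $\Lambda$ be a foliating wall lamination. Then $\Lambda(\lambda)$ consists of all the geodesics ending at one point $p(\lambda)\in\partial\lambda$. This point depends continuously and equivariantly on $\lambda$.
\end{lem}
\begin{proof}
A sequence of geodesics has at most one limit, so the leaf space of the geodesic foliation $\Lambda(\lambda)$ is Hausdorff, and hence a line. Towards either end of this line, the geodesics cut off closed arcs of $\partial\lambda$ which shrink to a point. Call the two points $p_1(\lambda)$ and $p_2(\lambda)$. Each is trapped in arbitrarily small arcs cut off by geodesics, and these geodesics persist in nearby leaves. So the unordered pair varies continuously with $\lambda$.

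Suppose the two points differ for some $\lambda$. In every such leaf, join them by a geodesic. By continuity, the union of these geodesics is a closed subset of $\til M$. It is a $\Gamma$-invariant surface, and its components are line bundles over connected open subsets of $L$, hence planes. It therefore covers a closed, $\pi_1$-injective surface in $M$ with a nonsingular foliation. This gives $\Z\oplus\Z\subset\Gamma$, a contradiction.

So $p_1(\lambda)=p_2(\lambda)$. This point lies in both closed arcs cut off by any geodesic of $\Lambda(\lambda)$, so it is an endpoint of each.
\end{proof}

In this situation, let $P$ be a leaf of $\til\Lambda$, and suppose it is a wall of $f^*$. For each $\lambda$ meeting $P$, the point $p(\lambda)$ is either the initial or the terminal point of the positively oriented arc $A_f(\lambda)$. By continuity,
\begin{equation}\label{sameend}
\text{the same alternative holds for every $\lambda$ meeting $P$.}
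\end{equation}

\subsection{A system from a fan}\label{second}

\begin{construct}
Let $\Lambda$ be a foliating wall lamination, with system $\A$. By \eqref{sameend}, each leaf $P$ of $\til\Lambda$ is a wall of $f_P^*$ for some $f_P\in\A$ whose arcs begin at $p(\lambda)$ whenever $\lambda$ meets $P$. Let $e_P(\lambda)$ be the other endpoint. Every point of the open interval $\partial\lambda\setminus\{p(\lambda)\}$ is of this form. For a leaf $\mu$, define
$$B_\mu(\lambda)=\{e_P(\lambda): P\text{ meets both $\lambda$ and $H(\mu)$}\}.$$

Suppose $e_P(\lambda)$ lies strictly between two points $e_{P'}(\lambda)$ and $e_{P''}(\lambda)$ of this set. Then the line $P\cap\lambda$ separates $P'\cap\lambda$ from $P''\cap\lambda$. So $P$ separates $P'$ from $P''$ in $\til M$, and must meet the connected set $H(\mu)$. Thus $B_\mu(\lambda)$ is an arc, and every $P$ with $e_P(\lambda)$ in its interior meets $H(\mu)$.

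For $x\in\lambda$, let $u_\mu(x)$ be the visual measure of $B_\mu(\lambda)$ at $x$.
\end{construct}

\begin{lem}\label{secondsystem}
The functions $u_\mu$ satisfy the hypotheses of Lemma~\ref{generate}, and $u_\mu$ is based at $\mu$. If $\mu,\mu'$ are opposite, then $B_\mu(\lambda)$ and $B_{\mu'}(\lambda)$ have disjoint interiors for every $\lambda$.
\end{lem}
\begin{proof}
The family is $\Gamma$-invariant. To prove equicontinuity, note that for $x\in\lambda$ the number $u_\mu(x)$ is the length of the interval
$$\{f_P(x):P\text{ meets both $\lambda$ and $H(\mu)$}\}\subset(0,1).$$
Given $\eta>0$, every point of $\til M$ has a connected neighborhood $N$ on which each member of $\A$ varies by less than $\eta$. Let $x,x'\in N$. Suppose $P$ meets the leaf through $x$ and $\eta<f_P(x)<1-\eta$. Then $f_P$ is visible on every leaf through $N$, so $P$ meets the leaf through $x'$ as well. It follows that $u_\mu(x')\ge u_\mu(x)-4\eta$ for every $\mu$. By symmetry, the $u_\mu$ are equicontinuous angle functions.

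Let $\mu,\mu'$ be opposite. A leaf of $\til\Lambda$ meeting both half-spaces would meet both $\mu$ and $\mu'$, which the definition of a system forbids. Hence $B_\mu(\lambda)$ and $B_{\mu'}(\lambda)$ have disjoint interiors, and $u_\mu\le1-u_{\mu'}$.

Clearly $u_\mu=1$ on $H(\mu)$. By the previous paragraph, $u_\mu=0$ on every leaf opposite to $\mu$. So $u_\mu$ is based at $\mu$, and it is nonconstant if $\mu$ has an opposite leaf.

Two cases of nestedness remain. If $H(\mu)\subset H(\mu')$, then $u_\mu\le u_{\mu'}$. If the two half-spaces cover $\til M$, then $1-u_\mu\le u_{\mu'}$.
\end{proof}

\begin{thm}\label{exists}
If $\F$ branches in the positive direction, some wall lamination is not foliating.
\end{thm}
\begin{proof}
Lemma~\ref{firstsystem} and Theorem~\ref{split} give a wall lamination. If it is not foliating we are done. Otherwise, use it to form the system of Lemma~\ref{secondsystem}.

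Take $\mu_1,\mu_2$ and $\lambda_t$ from Lemma~\ref{opposite}(3). The function $u_{\mu_1}$ is $1$ on $\mu_1$ and $0$ on $\mu_2$. By continuity it is visible on $\lambda_t$ for all $t$ near $1$. Let $Q$ be the wall of $u_{\mu_1}^*$ which meets these leaves. The closure of the union of the translates of $Q$ covers a wall lamination $\Lambda'$. We claim that $\Lambda'$ is not foliating.

Suppose it is, and let $q(\lambda)$ be the points given by Lemma~\ref{fan}. Then $\til\Lambda'$ meets $\mu_2$, so by transversality some translate $gQ$ meets $\mu_2$. Thus $u_{g\mu_1}$ is visible on $\mu_2$. Since this function is based at $g\mu_1$, we have $H(g\mu_1)\subset H(\mu_2)$. Therefore $g\mu_1$ is opposite to $\mu_1$.

For $t$ near $1$, the leaf $\lambda_t$ meets both $Q$ and $gQ$. By \eqref{sameend} and equivariance, the nondegenerate arcs $B_{\mu_1}(\lambda_t)$ and $B_{g\mu_1}(\lambda_t)$ either both begin at $q(\lambda_t)$ or both end there. So their interiors overlap, contrary to Lemma~\ref{secondsystem}.
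\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
If $\F$ branches in the positive direction, Theorems~\ref{exists} and~\ref{promote} give a very full genuine lamination $\Lambda^+$ transverse to $\F$. Each leaf of $\til\Lambda^+$ is a wall. By Lemma~\ref{graphs}, it meets each leaf of $\til\F$ in at most one line, within $1/10$ of a geodesic. It meets no two opposite leaves, so by Lemma~\ref{opposite}(2) its induced foliation does not branch in the positive direction. To obtain $\Lambda^-$, reverse the co-orientation of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\F$ has two-sided branching, Theorem B gives both $\Lambda^+$ and $\Lambda^-$. Otherwise Theorem~\ref{earlier} gives the pair. In every case the second alternative holds.
\end{proof}

\section{The Anosov case}

We end with an informal description of what \S\ref{second} does for an Anosov foliation. A foliating first lamination is the case in which \cite[\S5.5]{C06} constructs an Anosov flow. The walls $P$ then play the role of weak unstable leaves, and $B_\mu(\lambda)$ records the orbits in $\lambda$ whose unstable leaves reach $H(\mu)$. The geodesic spanning this arc generally cuts across the orbits, so the second lamination is different from the first. Our argument never produces the flow. For this reason foliations which are not minimal, such as blow-ups of Anosov foliations, need no separate treatment.

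Calegari asks in \cite[\S6.3]{C06} whether an Anosov foliation has a universal circle whose associated laminations are genuine. Theorem B supplies genuine laminations, but we have not shown that they come from a universal circle. Buckminster and Taylor \cite{BT} show that these foliations have several different universal circles, and it would be interesting to know whether one of them induces the second system.

\end{document}
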